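\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.7cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\RH}{{R\hspace{-0.5pt} H}}

\title[Vanishing of tautological classes via Fourier expansions]{Vanishing of tautological classes on the moduli of K3 surfaces via Fourier expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen deduced from the Noether--Lefschetz conjecture that the pure cohomology of a moduli space of K3 surfaces, and hence its tautological cohomology, is zero in the top four degrees. We give a direct proof using the Fourier expansion of a harmonic form. It applies in every dimension $d\geq 6$, and we show that the statement is false for $d=4,5$.
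\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Looijenga \cite{Loo}, the tautological ring of the moduli space of curves of genus $g$ is zero above degree $g-2$. This note concerns the counterpart of his theorem for K3 surfaces.

For a primitive sublattice $\Lambda$ of signature $(1,19-d)$ in the K3 lattice, write $M_\Lambda$ for the moduli space of K3 surfaces quasi-polarized by $\Lambda$. Its components are arithmetic quotients of the $d$-dimensional symmetric domain attached to $\Lambda^\perp$. The case $d=19$ gives the spaces $\F_g$. Their \emph{tautological cohomology ring} $\RH^\bullet(\F_g)$ is generated by the classes of Noether--Lefschetz loci, see \cite{PY}. Petersen \cite{Pet} showed that this ring is zero above degree $34$. He obtained this from the more general assertion
\begin{equation}\label{main}
W_kH^k(M_\Lambda,\Q)=0\qquad\text{for }k>2(d-2),
\end{equation}
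where $W_\bullet$ is the weight filtration.

Petersen's deduction is brief, but it has three substantial inputs. One is Hard Lefschetz for intersection cohomology. Another is the relation $\lambda^{d-1}=0$ for the Hodge class, which van der Geer and Katsura \cite{GK} derive by induction from the Borcherds products of \cite{BKPS}. The third is the Noether--Lefschetz conjecture, whose proof \cite{BLMM} uses the theta correspondence and Arthur's endoscopic classification. Recent work on the related question of which divisor classes extend over the boundary \cite{HLMY,LY} also starts from \cite{BLMM}.

Our aim is to prove \eqref{main} with none of these inputs. Classical Hodge theory reduces the problem to harmonic forms of degree at most three that are exact near the boundary. The essential degree is two. There the Fourier coefficient of index $v$ at a cusp turns out to be invariant under $\SO(v^\perp)$. By Meyer's theorem on isotropic vectors, this is incompatible with decay at infinity. Apart from basic facts about automorphic forms, we use only one result from representation theory: the list of $K$-types in which a harmonic form can lie. This list depends only on the real group, and is also a starting point of \cite{BLMM}.

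In \cite[Theorem 2.2]{Pet}, \eqref{main} is stated for $4\leq d\leq 19$. This range needs a correction: Remarks \ref{four} and \ref{five} give counterexamples for $d=4$ and $d=5$. We prove all the other cases, and in fact treat every arithmetic quotient attached to a rational quadratic space of signature $(2,d)$ with $d\geq 6$.

Several of the ideas have precedents. The principle that a cusp form cannot have only degenerate Fourier coefficients is due to Howe and Li \cite{How,Li}. Li and Schwermer \cite{LS} combined it with \cite{VZ} to prove vanishing of cuspidal cohomology in low degrees; their method is the closest to ours. Invariance of Fourier coefficients under stabilizers is familiar from Piatetski-Shapiro's work on the Saito--Kurokawa lift \cite{PS}; see also \cite{Wei} for $(1,1)$-classes on Siegel threefolds. Our treatment of the constant term parallels general results of Rohlfs and Speh \cite{RS} on residual cohomology. The example in Remark \ref{five} was suggested by the local Picard groups of \cite{BF} and by the representation $\theta_{10}$ of $\mathrm{Sp}_4(\mathbf F_3)$.

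\section{The main result}

Let $V$ be a rational quadratic space of signature $(2,d)$, with $d\geq6$. Put $G=\SO(V_\R)^0$, $K=\SO(2)\times\SO(d)$ and $D=G/K$. Let $M=\Gamma\backslash D$, where $\Gamma\subset G$ is a neat arithmetic group. The Hodge class $\lambda$ is ample on the Baily--Borel compactification $M^\ast$. Meyer's theorem says that an indefinite rational quadratic form in at least five variables is isotropic. So $V$ contains an isotropic plane, and $M^\ast\setminus M$ has dimension exactly one.

Each nonzero isotropic vector $e\in V$ gives a space $U=e^\perp/e$ of signature $(1,d-1)$, and tube coordinates
$$D=\{z=x+iy : x\in U_\R,\ y\in\Omega\},$$
where $\Omega$ is a component of the cone $q:=(y,y)>0$. The stabilizer $\Gamma_e$ preserves $q$. It contains a lattice of translations in $x$ and an arithmetic subgroup $\Gamma'$ of $\SO(U)$. The K\"ahler form $\kappa=-i\partial\bar\partial\log q$ represents a nonzero multiple of $\lambda$. Up to constants, the volume form is $q^{-d}dx\,dy$, and a tangent vector $a\in U_\R$ has squared length
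\begin{equation}\label{metric}
2(a,y)^2/q^2-(a,a)/q .
\end{equation}
Harmonic forms on $M$ are always assumed square-integrable. Since $M$ is complete, they are closed. We first recall what they look like in low degrees.

\begin{thm}[Borel--Garland, Kumaresan, Vogan--Zuckerman]\label{types}
A harmonic $j$-form $\omega$ on $M$ is an automorphic form. If $j=1$ or $3$, then $\omega=0$, except that for $(d,j)=(6,3)$ it may have components of types $(3,0)$ and $(0,3)$. If $j=2$, then $\omega$ is the sum of a constant multiple of $\kappa$ and a form $\sum h_{ab}\,dz_a\wedge d\bar z_b$, where at each point the bilinear form $h$ satisfies
\begin{equation}\label{sym}
h(w,w')=h(w',w),\quad h(y,w)=-h(w,y),\quad \frac{h(y,y)}q+\sum_{l=1}^{d-1}h(w_l,w_l)=0.
\end{equation}
Here $w,w'\in y^\perp$, and $(w_l)$ is an orthogonal basis of $y^\perp$ with $(w_l,w_l)=-1$.
\end{thm}

\begin{proof}
Let $\p=\p^+\oplus\p^-$ be the complexified tangent space of $D$, and view $\omega$ as a $K$-map $\bigwedge^j\p\to L^2(\Gamma\backslash G)$. By \cite{BG} its image lies in a finite sum of irreducible representations, and so consists of automorphic forms. By \cite{Kum,VZ}, any $K$-type on which $\omega$ is nonzero has an extremal weight of the following kind: it is the sum of those weights of $\p$ on which some real linear functional $\xi$ is positive, and there are at most $j$ such weights.

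The weights of $\p^\pm$ are $\pm(\varepsilon_0+\varepsilon)$, where $\varepsilon_0$ comes from $\SO(2)$ and $\varepsilon$ runs over the $d$ weights of the standard representation of $\SO(d)$. Let $j\leq 3$. If $\xi(\varepsilon_0)\neq0$, then $\xi$ cannot kill both $\varepsilon_0+\varepsilon$ and $\varepsilon_0-\varepsilon$. So at least $d/2$ weights are positive, with equality only if they all lie in $\p^+$ or all in $\p^-$. This gives the exception. If $\xi(\varepsilon_0)=0$, the positive weights come in pairs $\varepsilon\pm\varepsilon_0$, and their sum is $0$ or $2\varepsilon$. Then $\SO(2)$ acts trivially, so the Hodge type is $(p,p)$, and $\SO(d)$ acts through a summand of $\Sym^2\mathbf C^d$.

Thus a harmonic $2$-form has type $(1,1)$ and is symmetric as a tensor in $\mathbf C^d\otimes\mathbf C^d$. Its trace is a harmonic function, hence constant, and is removed by subtracting a multiple of $\kappa$. By \eqref{metric}, the real form of the holomorphic tangent space preserved by $\SO(d)$ is $\R y\oplus i\,y^\perp$. The equations \eqref{sym} say that $h(a,\bar b)$ is symmetric and traceless on it.
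\end{proof}

The next statement takes the place of the Noether--Lefschetz conjecture.

\begin{thm}\label{key}
Let $\omega$ be a real harmonic $2$-form on $M$ whose pullback to $\Gamma_e\backslash D$ is exact for every $e$. Then $\omega$ is a multiple of $\kappa$.
\end{thm}

\begin{proof}
The form $\kappa$ satisfies the hypothesis, so we may assume \eqref{sym} and must show that $\omega=0$. Fix $e$. The quotient of $D$ by the lattice of translations is Stein and $\omega$ is exact on it, so $\omega$ has a potential that is periodic in $x$. Expanding the potential gives
$$\omega=\sum_v\omega_v,\qquad \omega_v=i\partial\bar\partial\big(\varphi_v(y)\exp i(v,x)\big),$$
where $v$ runs over a lattice in $2\pi U$. Write $\varphi=\varphi_v$. Up to the factor $\frac i4\exp i(v,x)$, the bilinear form of $\omega_v$ is
$$h(a,b)=\big(\partial_a-(v,a)\big)\big(\partial_b+(v,b)\big)\varphi .$$
It satisfies \eqref{sym}, because these equations are linear and do not involve $x$.

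We use square-integrability as follows. Let $u\in\overline\Omega$ be rational and nonzero, and let $B\subset\Omega$ be compact. The points with $x$ bounded and $y\in B+\R_{\geq0}u$ lie in a Siegel set, which maps to $M$ with fibres of bounded size. So $q^{-d/2}|\omega_v|$ is in $L^2(B+\R_{\geq 0}u,\,dy)$. Consequently:
\begin{itemize}
\item[$(\ast)$] a continuous function of $y$ which is $O(q^{-d/2}|\omega_v|)$ and is constant in the direction $u$ must be zero.
\end{itemize}
By \eqref{metric}, this bound holds for $q^{-d/2}h(y,y)$ and for $q^{1-d/2}h(w_l,w_l)$.

\smallskip\noindent\emph{Step 1: if $v\neq0$, then $\omega_v$ is invariant under the connected stabilizer of $v$ in $\SO(U_\R)$.}
We may work on the dense open set where $y\notin\R v$. The first equation of \eqref{sym} reads $(v,w')\partial_w\varphi=(v,w)\partial_{w'}\varphi$. Choose $w'$ with $(v,w')\neq0$. Then $\partial_w\varphi=0$ for all $w$ orthogonal to $y$ and $v$, which proves the invariance. It also shows that $\varphi$ is locally a function of $s=(v,y)$ and $q$.

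\smallskip\noindent\emph{Step 2: if $v\neq0$ and $(v,v)\geq0$, then $\omega_v=0$.}
Put $\psi=\partial\varphi/\partial q$ and $\mu=\partial^2\varphi/\partial s^2-\varphi$. Identifying vectors with linear forms, we have
$$h=\mu\,v\otimes v+2(\psi_s+\psi)\,y\otimes v+2(\psi_s-\psi)\,v\otimes y+4\psi_q\,y\otimes y+2\psi\,(\ ,\ ).$$
The last two equations of \eqref{sym} become
$$s\mu+2q\psi_s=0,\qquad (v,v)\mu=4q\psi_q-2(d-2)\psi .$$
Since $\partial_v=(v,v)\partial_s+2s\partial_q$, eliminating $\mu$ gives $q\,\partial_v\psi=(d-2)s\psi$. That is, $q^{1-d/2}\psi$ is constant in the direction $v$. Now $h(w_1,w_1)=-2\psi$ if we choose $w_1\perp v$, and one of $\pm v$ lies in $\overline\Omega$. So $\psi=0$ by $(\ast)$. Then $\mu=0$ as well, and $h=0$.

\smallskip\noindent\emph{Step 3: $\omega_0=0$.}
Here $h$ is the Hessian of $\varphi$, and $\omega_0=-\frac12d(\sum\partial_a\varphi\,dx_a)$. Averaging a $\Gamma_e$-invariant primitive of $\omega$ over $x$ gives a $\Gamma'$-invariant primitive of $\omega_0$. Its $dx_a$-coefficient differs from $-\frac12\partial_a\varphi$ by a constant. After subtracting a linear function from $\varphi$, we may therefore assume that $d\varphi$ is $\Gamma'$-invariant.

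The second equation of \eqref{sym} says that $\sum y_a\partial_a\varphi-\varphi$ depends only on $r=\sqrt q$. Hence $\varphi=rf(y/r)+F(r)$, where $f$ is a $\Gamma'$-invariant function on the hyperbolic space $\mathbf H=\{r=1\}$. Along a unit speed geodesic of $\mathbf H$ with tangent $w$, the Hessian of $rf$ at $(w,w)$ is $f''-f$. So the third equation reads
$$\Delta f-(d-1)f=(d-1)F'-rF'' .$$
Both sides are constant, and we make them zero by moving a multiple of $r$ from $F$ to $rf$. Then $F=c_0+c_1r^d$. As $q^{-d/2}h(y,y)=d(d-1)c_1$, we get $c_1=0$ from $(\ast)$. We are left with
$$\varphi=rf,\qquad \Delta f=(d-1)f .$$

Since $\omega$ has moderate growth, $f''-f$ grows at most exponentially in the distance from a base point, and hence so does $f$. Thus $f$ is a Maass form on the finite volume manifold $\Gamma'\backslash\mathbf H$. At the cusp given by an isotropic vector $u\in U\cap\overline\Omega$, with height function $t=r/(u,y)$, it differs from its constant term $c_2t^{-1}+c_3t^{d-1}$ by a rapidly decreasing function. This constant term is an average over a compact set of isometries fixing $u$, so $(\ast)$ also applies to the form with potential
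$$r(c_2t^{-1}+c_3t^{d-1})=c_2(u,y)+c_3\,q^{d/2}(u,y)^{1-d}.$$
For this form and $w_1\perp u$ we have $q^{1-d/2}h(w_1,w_1)=-d\,c_3(u,y)^{1-d}$, which is constant in the direction $u$. So $c_3=0$, and $f$ tends to zero in every cusp. But $\Delta f=(d-1)f$ allows neither a positive maximum nor a negative minimum. Hence $f=0$.

\smallskip\noindent\emph{Step 4: if $(v,v)<0$, then $\omega_v=0$.}
First, $\omega$ is a cusp form. Its constant term along the stabilizer of any isotropic line is zero by Step 3. If $J\ni e$ is an isotropic plane and $J/e=\Q u$, then the unipotent radical of the stabilizer of $J$ contains the translations by $u^\perp$ as a normal subgroup. The average of $\omega$ over these is $\sum_{v'\in\R u}\omega_{v'}$, which is zero by Steps 2 and 3. Cusp forms are rapidly decreasing \cite[Chapter I]{HC}, so $|\omega|\to0$ at infinity in $M$.

The space $v^\perp\subset U$ is indefinite of dimension $d-1\geq5$. By Meyer's theorem it contains a nonzero isotropic vector $u$, which we scale to lie in the lattice of translations. Choose $g_t\in\SO(v^\perp_\R)^0$ with $g_tu=tu$, fix $y$, and let $t\to\infty$. Then $(u,g_ty)\to0$ while $q$ stays fixed. By \eqref{metric}, translation by $u$ gives a noncontractible loop in $M$ through $x+ig_ty$ whose length tends to zero. So these points leave every compact subset of $M$, uniformly in $x$. By Step 1,
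\[|\omega_v|(iy)=|\omega_v|(ig_ty)\leq\max_x|\omega|(x+ig_ty)\longrightarrow0.\qedhere\]
\end{proof}

\begin{thm}\label{vanishing}
We have $W_kH^k(M,\Q)=0$ for $k>2(d-2)$. In particular, \eqref{main} holds whenever $d\geq6$.
\end{thm}

\begin{proof}
The second assertion follows from the first, since each component of $M_\Lambda$ is the quotient of some $M$ by a finite group.

Write $H^k_!$ for the image of $H^k_c(M,\Q)$ in $H^k(M,\Q)$. Let $\pi\colon\widetilde M\to M^\ast$ be a resolution obtained by blowing up over the boundary. It carries an ample class restricting to a multiple of $\lambda$ on $M$. Every class in $W_kH^k(M,\Q)$ extends to $\widetilde M$ \cite[3.2.17]{Del}. As $k\geq d+2$, the classical Hard Lefschetz theorem on $\widetilde M$ shows that the class is divisible by $\lambda^2$ on $M$. But $\lambda^2$ vanishes on the curve $M^\ast\setminus M$, so it lifts to $H^4_c(M,\Q)$. Hence $W_kH^k\subset H^k_!$. Now $H^k_!$ is Poincar\'e dual to $H^{2d-k}_!$, so it suffices to prove that $H^j_!=0$ for $j\leq3$.

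This is clear for $j=0$. In general, a class in $H^j_!$ has a harmonic representative. Indeed, a compactly supported closed form differs from its harmonic projection by an $L^2$-limit of exact forms, and such a limit is exact by Poincar\'e duality. Moreover, the class vanishes on $(\Gamma\cap P)\backslash D$ for each proper rational parabolic subgroup $P$, because up to homotopy this is a face of the Borel--Serre boundary. By Theorem \ref{types}, only $j=2$ and $(d,j)=(6,3)$ remain.

For $j=2$, Theorem \ref{key} gives $H^2_!\subset\Q\lambda$. Suppose that $\lambda$ lifts to $\alpha\in H^2_c(M,\Q)$, and regard $\alpha$ as a class on $M^\ast$ that is zero on the boundary. Then $\pi^\ast(\lambda-\alpha)$ vanishes on $M$, so it is the class of a $\pi$-exceptional $\Q$-divisor. This divisor has degree zero on every contracted curve, so it is zero by the negativity lemma \cite[Lemma 3.39]{KM}. But $\pi^\ast(\lambda-\alpha)$ has positive degree on a curve mapping onto a boundary curve of $M^\ast$. Thus $H^2_!=0$, and the proof is complete for $d\geq7$.

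Finally let $d=6$, and represent a class in $H^3_!$ by $\eta+\bar\eta$, with $\eta$ harmonic of type $(3,0)$. In tube coordinates, $\eta=\sum a_v\exp i(v,z)$ with $a_v\in\bigwedge^3U_{\mathbf C}$. The Hodge star of $U$ is conformally invariant in the middle degree, so it acts $K$-equivariantly on $(3,0)$-forms. It therefore preserves harmonic forms, and both $\eta$ and $\star\eta$ are closed. This means that $v\wedge a_v=0$ and $\iota_va_v=0$. Hence $a_v=0$ unless $(v,v)=0$, and $a_v\in v\wedge\bigwedge^2v^\perp$ for isotropic $v\neq0$. Also $a_0=0$, since it is $\Gamma'$-invariant.

Let $J/e=\Q u$ be an isotropic line in $U$, and put $N=J^\perp/J$. The terms with $v\in\R u$ form the constant term of $\eta$ along the stabilizer of $J$. It has the shape
$$\eta_J=\sum f_{ab}(\tau)\,d\tau\wedge d\zeta_a\wedge d\zeta_b,$$
where $\tau=(u,z)$, the $\zeta_a$ are coordinates along $N$, and the $f_{ab}$ are cusp forms of weight $4$ on the modular curve $Y$ attached to $J$. The fibres of $\Gamma_J\backslash D\to Y$ are punctured disc bundles over abelian varieties with $H^1=J\otimes N$, with Chern class in $\bigwedge^2J\otimes\Sym^2N$. So the local system $\Sym^2J\otimes\bigwedge^2N$ is a summand of their $H^2$. The form $\eta_J+\bar\eta_J$ vanishes on the fibres, and its class in $H^1(Y,\Sym^2J_\R)\otimes\bigwedge^2N$ is the Eichler--Shimura class of $(f_{ab})$. This form is exact on $\Gamma_J\backslash D$, being an average of $\eta+\bar\eta$. The Eichler--Shimura map is injective, so $\eta_J=0$. As $u$ was arbitrary, $\eta=0$.
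\end{proof}

\begin{cor}[Petersen]
For every $g$ and every $k>34$ we have $\RH^k(\F_g)=0$.
\end{cor}

\begin{proof}
Classes of algebraic cycles extend to a smooth compactification, so $\RH^k(\F_g)\subset W_kH^k(\F_g,\Q)$. Apply Theorem \ref{vanishing} with $d=19$.
\end{proof}

\begin{rem}\label{four}
Assertion \eqref{main} is false for $d=4$. Let $T=\Z^7$ with
$$(x,x)=-x_1^2-\dots-x_5^2+3x_6^2+3x_7^2,$$
and let $v_0=(1,1,1,1,1,0,0)$. If $e\in T$ is primitive and isotropic, then $\bar e=(e_1,\dots,e_5)\bmod3$ is nonzero: otherwise $3$ would divide $e_6^2+e_7^2$, and hence $e$. So $\bar e$ has exactly three nonzero entries. If $e\perp v_0$, these entries are equal. Two such vectors of $\mathbf F_3^5$ are orthogonal only if they are proportional, so $v_0^\perp$ contains no isotropic plane.

The rescaled lattice $T(30)$ is even of signature $(2,5)$, so it embeds primitively in the K3 lattice \cite[Corollary 2.10]{Mor}. Take $\Lambda^\perp=v_0^\perp\subset T(30)$. Then $d=4$ and the boundary of $M_\Lambda^\ast$ is finite. A general hyperplane section is a complete threefold in $M_\Lambda$, so $0\neq\lambda^3\in W_6H^6(M_\Lambda,\Q)$. Thus the relation $\lambda^{d-1}=0$ of \cite{GK} requires an isotropic plane in $\Lambda^\perp$.
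\end{rem}

\begin{rem}\label{five}
Assertion \eqref{main} is also false for $d=5$. Take $\Lambda^\perp=T(30)$, and let $M=\Gamma\backslash D$ be a component of $M_\Lambda$. The group $\Gamma$ acts trivially on the discriminant group, hence on $T/30T$. Put
$$S=\{v\in v_0+5T:(v,v)=-5\},\qquad \chi(v)=\Big(\frac{v_1v_2v_3v_4v_5}{3}\Big)\in\{0,\pm1\}.$$
The divisors $v^\perp\subset D$, for $v\in S$, are pairwise disjoint. For if two of them met, then $v$ and $v'$ would span a negative definite space, and $v-v'\in5T$ would have norm in $[-20,0)$. So their images $Z_v\subset M$, for $v\in\Gamma\backslash S$, are finitely many disjoint smooth divisors, and their normal bundles have class $-\lambda$. Let $Z=\sum\chi(v)Z_v$, and let $C\subset Z_{v_0}$ be a complete curve. Then $Z\cdot C=-\lambda\cdot C\neq0$. We claim that $Z$ is rationally homologous to a compact cycle in Borel--Moore homology. It follows that $0\neq[C]\in W_8H^8(M,\Q)$.

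By Witt's theorem and Remark \ref{four}, no $v^\perp$ contains an isotropic plane. So the ends of the $Z_v$ have compact cross-sections, and correspond to the $\Gamma$-orbits of pairs $(v,\pm e)$ with $e\perp v$ primitive and isotropic. In the tube coordinates of $e$, real translation in the direction $v$ commutes with the stabilizer of $(v,e)$ and preserves $q$. It gives a proper homotopy from the end $(v,e)$ to the end $(v+5e,e)$. The shift $(v,e)\mapsto(v+5e,e)$ permutes the $\Gamma$-orbits of pairs in cycles of length divisible by $3$, since $\Gamma$ is trivial modulo $3$. Hence the ends of $Z$ cancel, provided that $\chi$ sums to zero on each line $\bar v+\mathbf F_3\bar e$.

To check this, permute coordinates and change signs so that $\bar e=(1,1,1,0,0)$. If $\bar v_4\bar v_5=0$, then $\chi$ is zero on the line. Otherwise $\bar v_1+\bar v_2+\bar v_3=\bar v_1^2+\bar v_2^2+\bar v_3^2=0$, so $\bar v_1=\bar v_2=\bar v_3$, and $\chi$ takes each of the values $0,1,-1$ once. This proves the claim.
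\end{rem}

\end{document}
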